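\documentclass[a4paper,oneside,10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\s}{\sigma}
\newcommand{\loi}{\mathscr{L}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\renewenvironment{proof}{\noindent{\bf Proof.}}{\qed}

\begin{document}

\begin{center}
\begin{LARGE}
The Gaussian Dynamical Curie-Weiss Model\medskip

of SOC: A Short Proof by Coupling
\end{LARGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\bigskip

\begin{abstract}
\noindent We give a short proof of Gorny's fluctuation theorem for the dynamical Curie-Weiss model of self-organized criticality (SOC) with Gaussian spins. We drive the limiting equation by the noise of the spin system, and we compare its solution with the self-normalized sum of the spins through one quadratic Lyapunov function. The argument rests on It\^o's formula and Markov's inequality. It also shows that the error in the approximation is at most of order $n^{-1/4}$.
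\end{abstract}
\bigskip

\section{Introduction}

In~\cite{CerfGorny}, Rapha\"el Cerf and Matthias Gorny replaced the inverse temperature of the generalized Ising Curie-Weiss model by the inverse of the empirical second moment of the spins. The resulting model has no parameter to tune, and yet the sum of the spins has critical fluctuations, of order $n^{3/4}$. In~\cite{Gorny}, Gorny attached a Langevin dynamics to this model of self-organized criticality (SOC) and found its scaling limit for Gaussian spins. Our purpose is to obtain this limit by elementary stochastic calculus.\medskip

\textbf{The model.} Fix $\s>0$. For $n\geq 1$, let $(B_1,\dots,B_n)$ be a standard Brownian motion in $\R^n$. The spins $X_n=(X_n^1,\dots,X_n^n)$ start from a configuration independent of this Brownian motion and obey, for $1\leq j\leq n$,
\begin{equation}
dX_n^j=\frac12\left(-\frac{X_n^j}{\s^2}+\frac{S_n}{T_n+1}-X_n^j\left(\frac{S_n}{T_n+1}\right)^2\right)dt+dB_j,
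\tag{$\mathbf{\Sigma}_n$}
\end{equation}
where
\[S_n=X_n^1+\dots+X_n^n,\qquad T_n=(X_n^1)^2+\dots+(X_n^n)^2.\]
This is the system of~\cite{Gorny} for the potential $\varphi(x)=-x^2/(4\s^2)$. The following statement is the main theorem of that paper.

\begin{theo}[Gorny]
Suppose that $X_n(0)$ has law $\Nc(0,\s^2)^{\otimes n}$ for every $n\geq 1$. Let $B$ be a standard real Brownian motion and let $\Uc$ be the strong solution of
\begin{equation}
d\,\Uc(t)=-\frac{\Uc(t)^3}{2\s^4}\,dt+dB(t),\qquad \Uc(0)=0.
\tag{$\Sc_{\s}$}
\end{equation}
For every $T>0$, the following convergence in law holds in $C([0,T],\R)$:
\[\left(\frac{S_n(\sqrt{n}\,t)}{n^{3/4}},\,0\leq t\leq T\right)\overset{\loi}{\underset{n\to+\infty}{\longrightarrow}}\big(\Uc(t),\,0\leq t\leq T\big).\]
\label{Main}
\end{theo}

The difficulty is that, on this time scale, the drift of the rescaled sum contains a diverging coefficient, multiplied by the rapid fluctuations of $T_n$. The proof in~\cite{Gorny} deals with it by perturbing test functions to the second order, following~\cite{PSV}. It then controls $T_n$ by a criterion for collapsing processes going back to~\cite{ComEis}, proves tightness, and identifies the limit through a martingale problem. Francesca Collet, Matthias Gorny and Richard Kraaij use the same perturbation in their work on moderate deviations~\cite{CGK}. We need none of these four steps. An exact change of variable removes the diverging term, and a single drift inequality then controls both $T_n$ and the distance to a copy of $\Uc$.\medskip

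The ingredients have a history. Our change of variable is the self-normalized sum, which Gorny and S.~R.~S.~Varadhan~\cite{GorVar} used to shorten the proof of the fluctuation theorem at equilibrium. The idea of applying It\^o's formula to a quantity conserved by a large drift underlies G.~S.~Katzenberger's general limit theorem for equations forced onto a manifold~\cite{Katz}; see~\cite{ParRog} for an exposition and~\cite{HNS} for quantitative results with affine constraints. We borrow this idea, but we use no theorem from these papers. Driving two equations by the same noise is classical for mean-field systems~\cite{Sznitman}, and bounding an exit probability by a stopped Lyapunov function is classical in stochastic stability~\cite{Kushner}. What we add is the observation that these ideas reduce theorem~\ref{Main} to inequality~\eqref{drift} below.\medskip

Section~\ref{prelim} derives the equations for $S_n$ and $T_n$. Section~\ref{strategy} describes the argument, and section~\ref{proofsec} carries it out.

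\section{Preliminary results on the model}
\label{prelim}

\subsection{Solutions of $(\Sc_{\s})$ and $(\mathbf{\Sigma}_n)$}
\label{solutions}

We recall the standard existence and uniqueness theorem (section~3 of chapter~5 of~\cite{EKurtz}). Let $b:\R^d\to\R^d$ be locally Lipschitz, with $\langle x,b(x)\rangle\leq c\,(1+\|x\|^2)$ for some constant $c$. Given a Brownian motion $B$ in $\R^d$ and an independent square integrable initial condition, the equation $dX=b(X)\,dt+dB$ has a unique strong solution. This solution is continuous and defined for all times, and its law depends only on $b$ and on the initial law.

Both of our equations have a smooth drift. Moreover $\langle x,b(x)\rangle\leq 0$ for $(\Sc_{\s})$, while for $(\mathbf{\Sigma}_n)$ the Cauchy-Schwarz inequality gives
\[2\langle x,b(x)\rangle=-\frac{\|x\|^2}{\s^2}+\left(\frac{x_1+\dots+x_n}{\|x\|^2+1}\right)^2\leq n.\]
The processes in theorem~\ref{Main} are thus well defined.

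\subsection{The rescaled equations}

For $n\geq 1$ and $t\geq 0$, we set
\[Y_n(t)=\frac{S_n(\sqrt{n}\,t)}{n^{3/4}},\qquad R_n(t)=\frac{T_n(\sqrt{n}\,t)+1}{n\s^2}>0,\]
\[W_n(t)=\frac{1}{n^{3/4}}\sum_{j=1}^nB_j(\sqrt{n}\,t),\qquad N_n(t)=\frac{2}{n\s^2}\sum_{j=1}^n\int_0^{\sqrt{n}\,t}X_n^j\,dB_j.\]
We work in the completed filtration generated at time $t$ by $X_n(0)$ and the paths of $B_1,\dots,B_n$ up to time $\sqrt{n}\,t$. In this filtration $W_n$ is a standard Brownian motion and $N_n$ is a continuous local martingale. We drop the index $n$ of these processes when $n$ is fixed.

\begin{lem} We have
\begin{align}
dY&=\left(\frac{\sqrt{n}\,(1-R)}{\s^2}\,\frac{Y}{2R}-\frac{Y^3}{2\s^4R^2}\right)dt+dW,\label{eqY}\\
dR&=\left(\frac{\sqrt{n}\,(1-R)}{\s^2}+\frac{1}{\sqrt{n}\,\s^4}+\frac{Y^2}{n\s^6R^2}\right)dt+dN,\label{eqR}
\end{align}
and
\begin{equation}
d\langle N,N\rangle=\frac{4}{\sqrt{n}\,\s^2}\left(R-\frac{1}{n\s^2}\right)dt,\qquad d\langle W,N\rangle=\frac{2Y}{\sqrt{n}\,\s^2}\,dt.
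\label{brackets}
\end{equation}
\label{Equations}
\end{lem}

\begin{proof} Put $Q=S_n/(T_n+1)$, so that $S_nQ-T_nQ^2=Q^2$. Summing $(\mathbf{\Sigma}_n)$ over $j$, and applying It\^o's formula to $T_n$, we find in the original time scale
\begin{align*}
dS_n&=\frac12\left(nQ-\frac{S_n}{\s^2}-S_nQ^2\right)dt+\sum_{j=1}^ndB_j,\\
dT_n&=\left(n-\frac{T_n}{\s^2}+Q^2\right)dt+2\sum_{j=1}^nX_n^j\,dB_j.
\end{align*}
In particular $d\langle T_n,T_n\rangle=4T_n\,dt$ and $d\langle S_n,T_n\rangle=2S_n\,dt$. The change of time multiplies each $dt$ by $\sqrt{n}$. It remains to substitute $S_n=n^{3/4}Y$, $T_n=n\s^2R-1$ and $Q=Y/(n^{1/4}\s^2R)$.
\end{proof}

\section{Strategy of proof}
\label{strategy}

The term of order $\sqrt{n}$ in~\eqref{eqY} is exactly $Y/(2R)$ times the one in~\eqref{eqR}. These terms therefore leave unchanged the self-normalized sum
\[Z(t)=\frac{Y(t)}{\sqrt{R(t)}}=\frac{\s}{n^{1/4}}\,\frac{S_n(\sqrt{n}\,t)}{\sqrt{T_n(\sqrt{n}\,t)+1}}.\]
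Let $U=U_n$ be the solution of $(\Sc_{\s})$ driven by $W_n$:
\begin{equation}
dU=-\frac{U^3}{2\s^4}\,dt+dW,\qquad U(0)=0.
\label{eqU}
\end{equation}
By subsection~\ref{solutions}, $U_n$ has the same law as $\Uc$ for every $n$. It is thus enough to show that $Y_n-U_n$ is small, and for this we study
\[V=(Z-U)^2+(R-1)^2.\]

\textbf{Step 1:} As long as $V$ is small and $U$ is bounded, the drift of $V$ is at most a constant times $n^{-1/2}$. Indeed the cubic drift pulls $Z$ and $U$ together, and the errors due to $R\neq 1$ are absorbed by the strong restoring force on $R$.\medskip

\textbf{Step 2:} The mean of $V(0)$ is also at most of order $n^{-1/2}$.\medskip

\textbf{Step 3:} By Markov's inequality, $V$ is unlikely to reach any fixed positive level before time $T$.

\section{Proof of theorem~\ref{Main}}
\label{proofsec}

Fix $n\geq 1$, $T>0$, $k>0$ and $0<\delta\leq 1/2$, and consider the stopping time
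\[\tau=T\wedge\inf\big\{\,t\geq 0\,:\,V(t)\geq\delta^2\ \mbox{ or }\ |U(t)|\geq k\,\big\}.\]
On the (possibly empty) interval $[0,\tau[$, we have
\[\frac12\leq R\leq\frac32,\qquad |U|\leq k,\qquad |Z|\leq k+1,\qquad |Y|\leq 2(k+1).\]
We write $O(h)$ for a process whose absolute value on $[0,\tau[$ is at most a constant times $h$. These constants, like $C_1,C_2,C_3$ below, depend only on $k$ and $\s$.

\subsubsection*{Step 1: The drift of $V$}

It\^o's formula for $Z=YR^{-1/2}$ reads
\[dZ=\frac{1}{\sqrt{R}}\left(dY-\frac{Y}{2R}\,dR\right)-\frac{d\langle W,N\rangle}{2R^{3/2}}+\frac{3Y\,d\langle N,N\rangle}{8R^{5/2}}.\]
We insert the formulas of lemma~\ref{Equations}. The two terms containing $\sqrt{n}\,(1-R)$ cancel. The rest of the drift of $R$ and the two brackets contribute $O(n^{-1/2})\,dt$. Hence
\[dZ=\left(-\frac{Z^3}{2\s^4R}+O(n^{-1/2})\right)dt+\frac{dW}{\sqrt{R}}-\frac{Z}{2R}\,dN.\]
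Let $D=Z-U$. Both $R^{-1}-1$ and $R^{-1/2}-1$ are $O(|R-1|)$. Subtracting~\eqref{eqU}, we get
\[dD=\left(-\frac{Z^3-U^3}{2\s^4}+O\big(|R-1|+n^{-1/2}\big)\right)dt+O(|R-1|)\,dW+O(1)\,dN,\]
and then, by~\eqref{brackets},
\[d\langle D,D\rangle=O\big(|R-1|+n^{-1/2}\big)\,dt.\]
We now expand
\[dV=2D\,dD+d\langle D,D\rangle+2(R-1)\,dR+d\langle N,N\rangle\]
and we write the result as $a\,dt+dM$, where $M$ is a continuous local martingale started from $0$. Using~\eqref{eqR}, \eqref{brackets} and $D=O(1)$, we obtain
\[a=-\frac{(Z-U)(Z^3-U^3)}{\s^4}-\frac{2\sqrt{n}}{\s^2}\,(R-1)^2+O\big(|R-1|+n^{-1/2}\big).\]
The first term is nonpositive, because $x\longmapsto x^3$ is increasing. Thus, on $[0,\tau[$,
\begin{equation}
a\leq-\frac{2\sqrt{n}}{\s^2}\,(R-1)^2+C_1|R-1|+\frac{C_1}{\sqrt{n}}\leq\frac{C_2}{\sqrt{n}},
\label{drift}
\end{equation}
where $C_2=C_1^2\s^2/8+C_1$ comes from maximizing the quadratic polynomial in $|R-1|$. Finally $dM=O(1)\,dW+O(1)\,dN$ and $\tau\leq T$, so $\langle M,M\rangle_{\tau}$ is bounded and $\E\big(M(\tau)\big)=0$. Integrating~\eqref{drift} gives
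\begin{equation}
\E\big(V(\tau)\big)\leq\E\big(V(0)\big)+\frac{C_2T}{\sqrt{n}}.
\label{mean}
\end{equation}

\subsubsection*{Step 2: The initial condition}

The law of $X_n(0)$ is invariant under a change of sign of any one coordinate, so $X_n^i(0)X_n^j(0)/(T_n(0)+1)$ is centered when $i\neq j$. Therefore
\[\E\big(Z(0)^2\big)=\frac{\s^2}{\sqrt{n}}\,\E\left(\frac{S_n(0)^2}{T_n(0)+1}\right)=\frac{\s^2}{\sqrt{n}}\,\E\left(\frac{T_n(0)}{T_n(0)+1}\right)\leq\frac{\s^2}{\sqrt{n}}.\]
Since $U(0)=0$, and since $T_n(0)$ has mean $n\s^2$ and variance $2n\s^4$, it follows that
\begin{equation}
\E\big(V(0)\big)\leq\frac{\s^2}{\sqrt{n}}+\frac{2}{n}+\frac{1}{n^2\s^4}\leq\frac{C_3}{\sqrt{n}}.
\label{initial}
\end{equation}

\subsubsection*{Step 3: Convergence}

Let $\|\cdot\|_T$ be the supremum norm on $[0,T]$. Suppose that $V(\tau)<\delta^2$ and $\|U\|_T<k$. As the paths are continuous, this forces $\tau=T$. Then $V<\delta^2$ on $[0,T]$ and, on this interval,
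\[|Y-U|\leq\sqrt{R}\,|Z-U|+\big|\sqrt{R}-1\big|\,|U|\leq(2+k)\,\delta.\]
We bound $\P\big(V(\tau)\geq\delta^2\big)$ by Markov's inequality, \eqref{mean} and~\eqref{initial}. Since $U_n$ has the law of $\Uc$, we arrive at
\begin{equation}
\P\big(\|Y_n-U_n\|_T>(k+2)\,\delta\big)\leq\frac{C_3+C_2T}{\delta^2\sqrt{n}}+\P\big(\|\Uc\|_T\geq k\big).
\label{final}
\end{equation}
Given $\eta>0$, take $\delta=\min\big(1/2,\eta/(k+2)\big)$. We obtain
\[\forall k>0\qquad\limsup_{n\to+\infty}\,\P\big(\|Y_n-U_n\|_T>\eta\big)\leq\P\big(\|\Uc\|_T\geq k\big).\]
The right side vanishes as $k\to+\infty$, so $\|Y_n-U_n\|_T$ tends to $0$ in probability. Consequently, for every bounded Lipschitz function $F$ on $C([0,T],\R)$,
\[\E\big(F(Y_n)\big)-\E\big(F(\Uc)\big)=\E\big(F(Y_n)-F(U_n)\big)\underset{n\to+\infty}{\longrightarrow}0.\]
Hence $Y_n$ converges in law to $\Uc$ in $C([0,T],\R)$, and theorem~\ref{Main} is proved.\qed\bigskip

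Remark: inequality~\eqref{final} also provides a rate. Take $\delta=An^{-1/4}$, and choose first $k$ and then $A$ large. This gives
\[\lim_{L\to+\infty}\,\limsup_{n\to+\infty}\,\P\left(\,\sup_{0\leq t\leq T}\left|\frac{S_n(\sqrt{n}\,t)}{n^{3/4}}-U_n(t)\right|>\frac{L}{n^{1/4}}\right)=0.\]

Remark: the self-normalized sum explains the perturbed test functions of~\cite{Gorny} and~\cite{CGK}. For a smooth function $f$, the Taylor polynomial of order two in $\varepsilon$ of $f\big(x/\sqrt{1+\varepsilon y/\s^2}\,\big)$ is
\[f(x)-\varepsilon\,\frac{xy}{2\s^2}f'(x)+\varepsilon^2\,\frac{xy^2}{8\s^4}\big(3f'(x)+xf''(x)\big).\]
For $\varepsilon=n^{-1/4}$, this is the function called $F_{n,f}$ in~\cite{Gorny}.

\begin{thebibliography}{99}

\bibitem{CerfGorny}
R.~Cerf and M.~Gorny.
A Curie-Weiss model of self-organized criticality.
\emph{Ann. Probab.}, 44(1):444--478, 2016.

\bibitem{CGK}
F.~Collet, M.~Gorny and R.~C.~Kraaij.
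Path-space moderate deviations for a Curie-Weiss model of self-organized criticality.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(2):765--781, 2020.

\bibitem{ComEis}
F.~Comets and Th.~Eisele.
Asymptotic dynamics, non-critical and critical fluctuations for a geometric long-range interacting model.
\emph{Comm. Math. Phys.}, 118:531--567, 1988.

\bibitem{EKurtz}
S.~N.~Ethier and T.~G.~Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem{Gorny}
M.~Gorny.
A dynamical Curie-Weiss model of SOC: the Gaussian case.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:658--678, 2017. arXiv:1507.00924.

\bibitem{GorVar}
M.~Gorny and S.~R.~S.~Varadhan.
Fluctuations of the self-normalized sum in the Curie-Weiss model of SOC.
arXiv:1503.04415, 2015.

\bibitem{HNS}
C.~Hartmann, L.~Neureither and U.~Sharma.
Affine constraints in non-reversible diffusions with degenerate noise.
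arXiv:2505.00243, 2025.

\bibitem{Katz}
G.~S.~Katzenberger.
Solutions of a stochastic differential equation forced onto a manifold by a large drift.
\emph{Ann. Probab.}, 19(4):1587--1628, 1991.

\bibitem{Kushner}
H.~J.~Kushner.
\emph{Stochastic Stability and Control}.
Academic Press, 1967.

\bibitem{PSV}
G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan.
Martingale approach to some limit theorems.
In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser.~III, 1977.

\bibitem{ParRog}
T.~L.~Parsons and T.~Rogers.
Dimension reduction for stochastic dynamical systems forced onto a manifold by large drift: a constructive approach with examples from theoretical biology.
arXiv:1510.07031, 2015.

\bibitem{Sznitman}
A.-S.~Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

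\end{thebibliography}

\end{document}
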